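\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}

\title[Stability for the discrete Calder\'on problem]{A short proof of the stability estimate for the discrete Calder\'on problem from partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao and Yuan proved a mesh-uniform logarithmic stability estimate for the discrete Calder\'on problem in a cube of dimension $d\ge3$, for potentials that agree near the boundary and fluxes observed on an arbitrarily small part of it. We give a short, self-contained proof. It rests on one interior Carleman estimate in variational form, derived from an exact identity for quadratic weights on the lattice. This estimate yields both the unique continuation from the boundary and the CGO solutions. No regularity of the coefficients of the scheme is used, so one of the error terms of the original estimate disappears.
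\end{abstract}

\maketitle

\section{Introduction}

Calder\'on \cite{Cal} asked whether the conductivity of a body can be recovered from voltages and currents on its surface. For regular conductivities, the Liouville transform reduces this to finding a potential $q$ in a domain $\mathcal G\subset\R^d$ from the Dirichlet-to-Neumann (DtN) map
\[
\Lambda[q]:u|_{\partial\mathcal G}\longmapsto\partial_nu|_{\partial\mathcal G},\qquad -\Delta u+qu=0\ \text{ in }\mathcal G.
\]
For $d\ge3$, complex geometrical optics (CGO) solutions give uniqueness \cite{SU} and logarithmic stability \cite{Al}. If the potential is known near the boundary, data on any open part of the boundary suffice \cite{AU}, and stability is still logarithmic; see \cite{AK,RS}.

In the discrete problem, $\Delta$ is replaced by a difference operator with mesh size $h$, and the constants must not depend on $h$. Ervedoza and de Gournay \cite{EG} treated full data. In a cube, Lecaros, Ortega, P\'erez and de Teresa \cite{LOPT} removed one face from the observation. Zhao and Yuan \cite{ZY} reduced the observation to any open subset of one face, for potentials that agree near the boundary. Their proof combines a Carleman estimate with boundary terms, built on the weight calculus of \cite{BHL}, a chain of three-ball inequalities in the manner of \cite{Ro}, discrete $H^2$ regularity, and the CGO solutions of \cite{EG}, which require a second Carleman estimate. Recently L\"u and Wang \cite{LW} treated discretizations of the Laplacian on much more general meshes, with localized inputs as well. They transfer continuous Carleman estimates, for two kinds of weights, by means of weighted elliptic regularity and finite element error analysis.

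Here we prove the theorem of \cite{ZY} directly on the lattice, and no result of these papers is used. Two observations shorten the argument.

The first is that, for a quadratic weight, the commutator computation is a single change of summation variable (Lemma \ref{treves}). One two-parameter family of such weights is enough. At one end of the parameter range the weight is linear up to a bounded term, and produces CGO solutions. At the other end its level sets are curved enough for unique continuation.

The second is that averaging over cubes whose side is a small multiple of $1/\tau$, where $\tau$ is the Carleman parameter, puts the estimate in variational form. The coefficients of the scheme then become a negligible perturbation. Moreover, the flux of a function extended by zero is an admissible source term. Thus boundary terms and $H^2$ regularity never enter.

Several ingredients have well-known models. Lemma \ref{treves} is a lattice form of Tr\`eves' identity \cite[Lemma 17.2.2]{Ho}. Exact discrete commutators were computed in \cite{FV} for quadratic weights and in \cite{FRRS} for general ones. Carleman estimates with right-hand side in $H^{-1}$ are familiar in the continuum; see \cite{ST}. The touching ball in Section 4 is a classical device. CGO solutions are obtained by duality from a convexified linear weight as in \cite{KSU,EG}, and the final Fourier argument is that of \cite{Al,EG,ZY}.

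Section 2 fixes the notation and states the theorem. Section 3 proves the Carleman estimate and Section 4 the unique continuation estimate. Section 5 constructs the CGO solutions and concludes.

\section{Some preliminaries and main result}

\subsection{Meshes and operators}
Let $d\ge3$, $N\ge1$, $h=1/(N+1)$ and $\Omega=(0,1)^d$. The intersections of $\Omega$, $\overline\Omega$, $\partial\Omega$ with $h\Z^d$ are denoted by $\Omega_h$, $\overline\Omega_h$, $\partial\Omega_h$, and likewise for other sets. With $(e_k)$ the standard basis, put $\Omega_{h,k}^*=\{x\pm\frac h2e_k:x\in\Omega_h\}$ and
\[
T_yu(x)=u(x+y),\qquad D_k=\frac{T_{he_k/2}-T_{-he_k/2}}h,\qquad A_k=\frac{T_{he_k/2}+T_{-he_k/2}}2 .
\]
All functions are real, except the CGO solutions of Section 5.

\subsection{The discrete Laplace operator}
Given positive functions $\sigma^k$ on $\Omega_{h,k}^*$, set
\[
\Delta_hu=\sum_{k=1}^dD_k(\sigma^kD_ku),\qquad
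\epsilon=\max_k\max_{\Omega^*_{h,k}}|\sigma^k-1|,\qquad \mu=\max\{h,\epsilon\}^{1/2}.
\]
The next condition collects the hypotheses made on the potentials in \cite{ZY}. Its norms are defined in Section 2.3.

\begin{assumption}\label{ass}
The potential $q$ satisfies $|q|\le M$ on $\Omega_h$, and for every $f$ the problem
\begin{equation}\label{dir}
(-\Delta_h+q)w=f\ \text{ in }\Omega_h,\qquad w=0\ \text{ on }\partial\Omega_h
\end{equation}
has a unique solution, which satisfies $\|w\|_{H_h^1(\Omega_h)}\le M\|f\|_{L_h^2(\Omega_h)}$.
\end{assumption}

If $x\in\partial\Omega_h$ has a neighbor $x'=x\pm he_k$ in $\Omega_h$, define
\[
\partial_nu(x)=\sigma^k\Big(\frac{x+x'}2\Big)\frac{u(x)-u(x')}h ,
\]
and let $\partial_nu=0$ at the other boundary points. A \emph{$q$-solution} is a function $u$ on $\overline\Omega_h$ with $(-\Delta_h+q)u=0$ in $\Omega_h$. Under Assumption \ref{ass} there is exactly one with given boundary values $g$, and the DtN map is $\Lambda_h[q]g=\partial_nu$.

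\subsection{Discrete integral and norm}
We write $\int_W=h^d\sum_{x\in W}$, except that $\int_{\partial\Omega_h}=h^{d-1}\sum_{x\in\partial\Omega_h}$. For $\Gamma\subset\partial\Omega$, let
\begin{gather*}
\|u\|^2_{L_h^2(\Omega_h)}=\int_{\Omega_h}|u|^2,\qquad
\|u\|^2_{H_h^1(\Omega_h)}=\int_{\overline\Omega_h}|u|^2+\sum_k\int_{\Omega_{h,k}^*}|D_ku|^2,\\
|g|_{1/2}=\min\{\|u\|_{H_h^1(\Omega_h)}:u=g\text{ on }\partial\Omega_h\},\\
|g|_{-1/2,\Gamma}=\max\Big\{\int_{\partial\Omega_h}fg:\ |f|_{1/2}\le1,\ f=0\text{ outside }\Gamma_h\Big\}.
\end{gather*}
For $r>0$, set
\begin{gather*}
\mathcal Fu(\xi)=\int_{\Omega_h}u(x)e^{-2\pi{\rm i}x\cdot\xi},\\
|u|^2_{H_h^{-r}(\Omega_h)}=\sum_{\xi\in\{0,\dots,N\}^d}|\mathcal Fu(\xi)|^2(1+|\xi|^2)^{-r}.
\end{gather*}
By Plancherel's formula, the same sum with $r=0$ equals $\|u\|^2_{L_h^2(\Omega_h)}$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $M,r>0$ and $\alpha=r/(2r+d)$. Let $\Gamma$ be a non-empty open subset of $\partial\Omega$, and let $\mathcal O\subset\Omega$ contain all points of $\Omega$ close enough to $\partial\Omega$. There is $C=C(d,M,r,\Gamma,\mathcal O)$ with the following property. If $q_1,q_2$ satisfy Assumption \ref{ass}, $q_1=q_2$ in $\mathcal O_h$, and
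\[
\delta=\max_{|g|_{1/2}\le1}\big|(\Lambda_h[q_1]-\Lambda_h[q_2])g\big|_{-1/2,\Gamma},
\]
then
\begin{equation}\label{stab}
|q_1-q_2|_{H_h^{-r}(\Omega_h)}\le C\max\big\{\epsilon^\alpha,\ h^\alpha,\ |\ln\delta|^{-2\alpha}\big\}.
\end{equation}
The last entry is read as $0$ if $\delta=0$ and as $+\infty$ if $\delta=1$.
\end{theorem}

\begin{remark}
Theorem 2.9 of \cite{ZY} has the right-hand side
\[
C\max\{\epsilon_d^{2\alpha},\epsilon_a^\alpha,h^\alpha,|\ln\delta|^{-2\alpha}\}.
\]
There $\epsilon_d=\sum_{j,k}\|D_j\sigma^k\|_\infty$ and $\epsilon_a=\sum_{j,k}\|A_j\sigma^k-1\|_\infty$ are assumed less than $1$, the maxima being over sets that contain $\Omega_h$. Since $\sigma^k(x\pm\frac h2e_k)=A_k\sigma^k(x)\pm\frac h2D_k\sigma^k(x)$, we have $\epsilon\le\epsilon_a+h$. Hence \eqref{stab} implies that theorem, and shows that the term $\epsilon_d^{2\alpha}$ can be deleted.
\end{remark}

\begin{remark}
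The $H^{-1/2}$ norm on $\Gamma_h$ is not spelled out in the arXiv version of \cite{ZY}. We use the smaller of the two usual choices. As $|\ln\delta|^{-2\alpha}$ increases on $[0,1)$, the estimate also holds with any larger norm whenever the corresponding $\delta$ is less than $1$.
\end{remark}

\section{Discrete Carleman estimate}

Throughout Sections 3 and 4 we assume $\mu\le1$. We work on all of $h\Z^d$, extending $\sigma^k$ by $1$ and potentials by $0$. An integral without a subscript is over $h\Z^d$.

\subsection{Discrete calculus formulas}
Let $L$ be the operator $\Delta_h$ with all $\sigma^k\equiv1$, and put
\[
D_k^+=\frac{T_{he_k}-1}h,\qquad D_k^c=\frac{T_{he_k}-T_{-he_k}}{2h},\qquad \nabla_h=(D_1^+,\dots,D_d^+).
\]
Write $[u]=(|u|^2+|\nabla_hu|^2)^{1/2}$ and $\cN_E(u)=(\int_{E_h}[u]^2)^{1/2}$ for $E\subset\R^d$, and $\cN=\cN_{\R^d}$. Then
\[
\cN_\Omega(u)\le\|u\|_{H_h^1(\Omega_h)}\le\cN(u),
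\]
and the last two agree if $u$ vanishes outside $\Omega_h$.

Let $\sigma_+^k=T_{he_k/2}\sigma^k$. If $u$ or $v$ has finite support, summation by parts gives
\begin{align*}
b(u,v)&:=\int\nabla_hu\cdot\nabla_hv=-\int vLu,\\
a_q(u,v)&:=\int\Big(\sum_k\sigma_+^kD_k^+u\,D_k^+v+quv\Big)=\int v\,(-\Delta_h+q)u .
\end{align*}
Solutions $w$ of \eqref{dir} are always extended by zero. Then $-\Delta_hw$ equals $h^{-1}\partial_nw$ on $\partial\Omega_h$ and vanishes outside $\overline\Omega_h$. This is Green's formula:
\begin{equation}\label{green}
a_q(w,v)=\int_{\Omega_h}fv+\int_{\partial\Omega_h}v\,\partial_nw\qquad\text{for every }v.
\end{equation}
Next let $\chi\in C_c^\infty(\R^d)$. The rule $D_k^+(\chi w)=(T_{he_k}\chi)D_k^+w+wD_k^+\chi$ yields
\[
a_q(\chi w,v)-a_q(w,\chi v)=\sum_k\int\sigma_+^k\,(D_k^+\chi)\,(wD_k^+v-vD_k^+w).
\]
So, if $E$ is a fixed neighborhood of $\operatorname{supp}\nabla\chi$ and $h$ is small,
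\begin{equation}\label{cut}
|a_q(\chi w,v)-a_q(w,\chi v)|\le C_\chi\int_{E_h}[w][v].
\end{equation}

\subsection{The weight functions}
In the rest of this section $C$ depends only on $d$. We write $(u,v)_\varphi=\int e^{2\varphi}uv$ and $\|u\|^2_\varphi=(u,u)_\varphi$.

\begin{lemma}\label{treves}
Let $\varphi$ be a real quadratic polynomial whose Hessian $H$ satisfies $h^2|H|\le1$, and let $\mathcal E=\{\pm he_1,\dots,\pm he_d\}$. For every finitely supported $u$,
\[
8\sum_{j,k}H_{jk}(D_j^cu,D_k^cu)_\varphi\le\|Lu\|_\varphi^2+C|H|^2\sum_{y\in\mathcal E}\|T_yu\|_\varphi^2 .
\]
\end{lemma}

\begin{proof}
Write $L=h^{-2}\sum_{y\in\mathcal E\cup\{0\}}c_yT_y$, with $c_0=-2d$ and $c_y=1$ otherwise. Expanding the square,
\[
\|L(e^{2\varphi}u)\|_{-\varphi}^2=h^{-4}\sum_{y,z}c_yc_z\int e^{2\varphi(x-y)+2\varphi(x-z)-2\varphi(x)}u(x-y)u(x-z).
\]
Replace $x$ by $x+y+z$. Since $\varphi(x+y)+\varphi(x+z)-\varphi(x+y+z)=\varphi(x)-Hy\cdot z$, the integral becomes $e^{-2Hy\cdot z}(T_yu,T_zu)_\varphi$. Therefore
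\[
\|Lu\|_\varphi^2-\|L(e^{2\varphi}u)\|_{-\varphi}^2=h^{-4}\sum_{y,z\in\mathcal E}\big(1-e^{-2Hy\cdot z}\big)(T_yu,T_zu)_\varphi .
\]
Now $1-e^{-2Hy\cdot z}=2Hy\cdot z+O(h^4|H|^2)$, and the terms $2Hy\cdot z$ add up to $8\sum_{j,k}H_{jk}(D_j^cu,D_k^cu)_\varphi$.
\end{proof}

Given $x_0\in\R^d$, a unit vector $\nu$, and $R>0$, we write $B_\rho=B(x_0,\rho)$ and use the weights
\begin{equation}\label{weight}
\varphi(x)=\tau t+\frac\lambda2\big(Kt^2-|x-x_0|^2\big),\qquad t=\nu\cdot(x-x_0),
\end{equation}
where
\begin{equation}\label{range}
\tau_0\le\tau\le\frac1\mu,\qquad 1\le\lambda\le\frac\tau{2KR}.
\end{equation}
The constant $K\ge2$ will be fixed in terms of $d$, and $\tau_0$ is large in terms of $d,K,R,M$. The Hessian is $H=\lambda(K\nu\nu^T-I)$, and \eqref{range} gives
\begin{equation}\label{small}
h,\epsilon\le\tau^{-2},\qquad |H|\le K\lambda\le K^2\lambda\le\tau^2,\qquad|\nabla\varphi-\tau\nu|\le\tau/2\ \text{ in }B_R.
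\end{equation}
Thus, inside $B_R$, a translation of length at most $d/\tau$ changes $e^{\pm\varphi}$ by at most a factor $C$. We use this without comment. Put $X=\sum_k\nu_kD_k^c$. In $B_R$ the second derivatives of $e^{2\varphi}$ are $O(\tau^2e^{2\varphi})$, so Taylor's formula gives
\begin{equation}\label{taylor}
|\nabla_he^{2\varphi}|\le C\tau e^{2\varphi},\qquad Xe^{2\varphi}\ge(\tau-Ch\tau^2)e^{2\varphi}\ge\frac\tau2e^{2\varphi}\qquad\text{in }B_{3R/4}.
\end{equation}

\subsection{Discrete Carleman estimate}
Let $V$ be the space of lattice functions supported in $B_R$, and define
\[
\|u\|_{1,\pm\varphi}=\tau\|u\|_{\pm\varphi}+\|\nabla_hu\|_{\pm\varphi},\qquad
S_q(u)=\max_{0\ne v\in V}\frac{|a_q(u,v)|}{\|v\|_{1,-\varphi}} .
\]

\begin{proposition}[Discrete Carleman estimate]\label{carl}
There are $K=K(d)$, $C=C(d)$ and $\tau_0=\tau_0(d,R,M)$ such that, under \eqref{range},
\[
\|u\|_{1,\varphi}\le C\tau\,S_q(u)
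\]
whenever $|q|\le M$ and $u$ is supported in $B_{R/2}$.
\end{proposition}

\begin{proof}
Define $S(u)$ like $S_q(u)$, with $b$ in place of $a_q$. Note that $S(u)\le\tau^{-1}\|Lu\|_\varphi$. In Steps 1 and 2 we allow $u$ to be supported in $B_{2R/3}$, and the constants $C$ do not depend on $K$.

\emph{Step 1: energy.} Let $v=e^{2\varphi}u$. By the product rule and \eqref{taylor}, $\|\nabla_hv-e^{2\varphi}\nabla_hu\|_{-\varphi}\le C\tau\|u\|_\varphi$. Hence $\|v\|_{1,-\varphi}\le C\|u\|_{1,\varphi}$, and
\[
\|\nabla_hu\|_\varphi^2\le b(u,v)+C\tau\|u\|_\varphi\|\nabla_hu\|_\varphi\le C\big(S(u)+\tau\|u\|_\varphi\big)\|u\|_{1,\varphi}.
\]
Adding $\tau^2\|u\|^2_\varphi$ to both sides, we get
\begin{equation}\label{energy}
\|u\|_{1,\varphi}\le C\big(S(u)+\tau\|u\|_\varphi\big).
\end{equation}

\emph{Step 2: the $L^2$ estimate.} We have
\[
D_k^c(u^2)=2uD_k^cu+\tfrac h2\big(|D_k^+u|^2-|T_{-he_k}D_k^+u|^2\big).
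\]
As $X$ is antisymmetric, \eqref{taylor} gives
\[
\frac\tau2\|u\|_\varphi^2\le-\int e^{2\varphi}X(u^2)\le2\|u\|_\varphi\|Xu\|_\varphi+Ch\|\nabla_hu\|_\varphi^2,
\]
whence $\tau^2\|u\|_\varphi^2\le16\|Xu\|_\varphi^2+Ch\tau\|\nabla_hu\|_\varphi^2$. On the other hand, Lemma \ref{treves}, divided by $\lambda\ge1$, gives
\[
K\|Xu\|_\varphi^2\le C\big(\|Lu\|_\varphi^2+\|\nabla_hu\|_\varphi^2+K^2\lambda\|u\|_\varphi^2\big).
\]
Combine the two, using $Kh\tau\le1$, $K^2\lambda\le\tau^2$ and then \eqref{energy}:
\[
K\tau^2\|u\|_\varphi^2\le C\big(\|Lu\|_\varphi^2+\|u\|_{1,\varphi}^2\big)\le C_1\big(\|Lu\|_\varphi^2+\tau^2\|u\|_\varphi^2\big).
\]
Here $C_1$ depends only on $d$. We fix $K=C_1+2$ and obtain
\begin{equation}\label{L2}
\tau\|u\|_\varphi\le C\|Lu\|_\varphi .
\end{equation}

\emph{Step 3: averaging.} Now let $u$ be supported in $B_{R/2}$. Let $m\ge1$ be an integer with $\ell:=mh\le1/\tau$. Let $J$ be the average of the translations $T_y$, $y\in h\{0,\dots,m-1\}^d$, and $J^*$ the average of the $T_{-y}$. For large $\tau_0$, all functions below are supported in $B_{2R/3}$. Each $T_yu-u$ is a sum of at most $dm$ translates of the functions $hD_k^+u$. Also, $D_k^+J^*$ telescopes to $\ell^{-1}$ times a difference of two averages of translations. All these translations have length at most $d\ell$. Hence
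\[
\|u-Ju\|_\varphi\le C\ell\|\nabla_hu\|_\varphi,\qquad\|J^*v\|_{1,-\varphi}\le C\ell^{-1}\|v\|_{-\varphi}.
\]
Taking $v=-e^{2\varphi}LJu$, we find
\[
\|LJu\|_\varphi^2=b(Ju,v)=b(u,J^*v)\le C\ell^{-1}S(u)\|LJu\|_\varphi .
\]
So \eqref{L2}, applied to $Ju$, gives $\tau\|Ju\|_\varphi\le C\ell^{-1}S(u)$. Inserting $\|u\|_\varphi\le\|Ju\|_\varphi+C\ell\|\nabla_hu\|_\varphi$ into \eqref{energy}, we arrive at
\[
\|u\|_{1,\varphi}\le C_2\big(\ell^{-1}S(u)+\tau\ell\,\|u\|_{1,\varphi}\big),\qquad C_2=C_2(d)\ge1.
\]
Since $\tau h\le1/\tau_0$, we can choose $m$ with $\frac14\le C_2\tau\ell\le\frac12$. Then $\|u\|_{1,\varphi}\le C\tau S(u)$.

\emph{Step 4: coefficients and potential.} By \eqref{small},
\begin{align*}
|a_q(u,v)-b(u,v)|&\le\epsilon\|\nabla_hu\|_\varphi\|\nabla_hv\|_{-\varphi}+M\|u\|_\varphi\|v\|_{-\varphi}\\
&\le(1+M)\tau^{-2}\|u\|_{1,\varphi}\|v\|_{1,-\varphi}.
\end{align*}
Thus $\|u\|_{1,\varphi}\le C\tau S_q(u)+C(1+M)\tau^{-1}\|u\|_{1,\varphi}$. The last term is absorbed when $\tau_0$ is large.
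\end{proof}

\section{A unique continuation estimate}

From now on, constants may depend on $d,M,r,\Gamma,\mathcal O$ and on fixed sets and cut-off functions. Choose $\varrho\in(0,\frac12)$ with
\[
\omega:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\varrho\}\subset\mathcal O .
\]
Let $G$ be the union of $\omega$ and an open ball centered on $\Gamma$, so small that $G\cap\Omega=\omega$ and $G\cap\partial\Omega\subset\Gamma$. Then $G$ is open and connected, and $G\setminus\overline\Omega\ne\emptyset$.

\begin{proposition}[Unique continuation estimate]\label{ucp}
For each compact $E\subset G$ there are $C>0$ and $\theta\in(0,1]$ with the following property. Let $|q|\le M$ and $0\le s\le1/\mu$. Let $w$ solve \eqref{dir} with $f=0$ in $\mathcal O_h$, and suppose that $\cN(w)\le1$ and $|\partial_nw|_{-1/2,\Gamma}\le e^{-s}$. Then
\begin{equation}\label{good}
\cN_E(w)\le Ce^{-\theta s}.
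\end{equation}
\end{proposition}

\begin{proof}
By \eqref{green},
\begin{equation}\label{weak}
|a_q(w,v)|\le e^{-s}\cN(v)\qquad\text{for all $v$ supported in }G.
\end{equation}
Call a set $E\subset G$ \emph{good} if \eqref{good} holds for it with some $C,\theta$ independent of $h,\sigma,q,s,w$. Subsets and finite unions of good sets are good. So if $G_0$ is the union of all good open sets, every compact subset of $G_0$ is good. Since $[w]=0$ outside $\overline\Omega$, the set $G_0$ is not empty. We must show that $G_0=G$.

Suppose not. As $G$ is connected, it contains a point of $\partial G_0$. Take $x_1\in G_0$ close to that point, and let $B(x_1,\rho)$ be the largest open ball about $x_1$ contained in $G_0$. Its boundary contains a point $x_0\in G\setminus G_0$. Write $x_1=x_0+\rho\nu$, and choose $R\le\rho/(8K)$ with $\overline{B_R}\subset G$. With $\lambda=\tau/(2KR)$, the weight \eqref{weight} is $\varphi=\tau\psi$, where
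\[
\psi=t+\frac{t^2}{4R}-\frac{|x-x_0|^2}{4KR},\qquad|\psi|\le2R\ \text{ in }\overline{B_R}.
\]
In $\overline{B_R}\setminus B(x_1,\rho)$ we have $t\le|x-x_0|^2/(2\rho)$, and therefore
\[
\psi\le2\max\{t,0\}-\frac{2|x-x_0|^2}\rho\le-\frac{|x-x_0|^2}\rho .
\]
Put $F=\overline{B_R}\setminus B_{R/5}$ and $\gamma=R^2/(100\rho)$. Then $F'=F\cap\{\psi\ge-2\gamma\}$ is a compact subset of $B(x_1,\rho)$. So $F'$ is good, say with exponent $\theta'$.

Let $\tau=\kappa s$ with $\kappa=\min\{1,\theta'/(2R+2\gamma)\}$. Assume for the moment that $s$ exceeds a large constant. Then \eqref{range} holds and $h\le s^{-2}$ is small. Take $\chi\in C_c^\infty(B_{R/2})$ equal to $1$ on $B_{R/4}$. For $v\in V$, use \eqref{cut} and \eqref{weak}, and split $F$ into $F'$ and $F\setminus F'$:
\begin{align*}
|a_q(\chi w,v)|&\le e^{-s}\cN(\chi v)+C\int_{F_h}[w][v]\\
&\le C\big(e^{2R\tau-s}+e^{2R\tau-\theta's}+e^{-2\gamma\tau}\big)\|v\|_{1,-\varphi}\le Ce^{-2\gamma\tau}\|v\|_{1,-\varphi}.
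\end{align*}
Proposition \ref{carl} gives $\|\chi w\|_{1,\varphi}\le C\tau e^{-2\gamma\tau}$. On the open neighborhood $U=B_{R/5}\cap\{\psi>-\gamma\}$ of $x_0$ we conclude that
\[
\cN_U(w)\le C\tau e^{-\gamma\tau}\le Ce^{-\gamma\kappa s/2}.
\]
For bounded $s$ the final bound follows from $\cN(w)\le1$. Hence $U$ is good, contradicting $x_0\notin G_0$.
\end{proof}

\begin{corollary}\label{cor}
There are $C>0$ and $\theta\in(0,1]$ with the following property. Let $q$ satisfy Assumption \ref{ass} and let $0\le s\le1/\mu$. Let $w$ solve \eqref{dir} with $f=0$ in $\mathcal O_h$, and suppose that $\|f\|_{L_h^2(\Omega_h)}\le1$ and $|\partial_nw|_{-1/2,\Gamma}\le e^{-s}$. Then
\[
\Big|\int_{\Omega_h}fu\Big|\le Ce^{-\theta s}\|u\|_{H_h^1(\Omega_h)}\qquad\text{for every $q$-solution }u.
\]
\end{corollary}

\begin{proof}
For bounded $s$ this is the Cauchy--Schwarz inequality, so we may assume that $h\le s^{-2}$ is small. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\Omega\setminus\omega$, and a compact neighborhood $E\subset\omega$ of $\operatorname{supp}\nabla\chi$. Then $a_q(w,\chi u)=\int_{\Omega_h}fu$ by \eqref{green}, while $a_q(\chi w,u)=0$ because $u$ is a $q$-solution. By \eqref{cut}, $|\int_{\Omega_h}fu|\le C\cN_E(w)\cN_\Omega(u)$. Now apply Proposition \ref{ucp} to $w/(1+M)$.
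\end{proof}

\section{Stability estimate for the discrete Calder\'on problem}

The CGO solutions come from the other end of the range \eqref{range}, namely $\lambda=1$.

\begin{lemma}\label{cgo}
There are $C$ and $\tau_1$, depending on $d$ and $M$, with the following property. Let $|q|\le M$ and $\tau_1\le\tau\le1/\mu$, and let $\zeta\in\mathbb C^d$ satisfy $\zeta\cdot\zeta=0$ and $|\operatorname{Re}\zeta|=\tau$. Then there is a complex $q$-solution $u=e^{\zeta\cdot x}(1+\beta)$ with
\[
\|\beta\|_{L_h^2(\Omega_h)}\le C/\tau,\qquad\|u\|_{H_h^1(\Omega_h)}\le Ce^{d\tau}.
\]
\end{lemma}

\begin{proof}
In \eqref{weight} take $x_0=0$, $R=2d$, $\lambda=1$ and $\nu=\operatorname{Re}\zeta/\tau$. Then $\overline\Omega\subset B_{R/2}$, and $u_0=e^{\zeta\cdot x}$ satisfies $C^{-1}e^\varphi\le|u_0|\le Ce^\varphi$ in $B_R$. Since $|\zeta|=\sqrt2\,\tau$ and $h\tau^2\le1$, we have $|\nabla_hu_0|\le C\tau|u_0|$ and
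\[
\frac{Lu_0}{u_0}=\sum_k\frac{2\cosh(h\zeta_k)-2}{h^2}=\zeta\cdot\zeta+O(h^2\tau^4)=O(1).
\]
For every $w$ supported in $\Omega_h$, it follows from $\epsilon\le\tau^{-2}$ and Proposition \ref{carl} that
\begin{align*}
|a_q(w,u_0)|&\le\int\big(|w||Lu_0|+\epsilon|\nabla_hw||\nabla_hu_0|+M|w||u_0|\big)\\
&\le C\tau^{-1}\|w\|_{1,\varphi}\le CS_q(w).
\end{align*}
Here $S_q(w)$ is the norm of the functional $a_q(w,\cdot)$ on the finite-dimensional space $(V,\|\cdot\|_{1,-\varphi})$. So the real and imaginary parts of the map $a_q(w,\cdot)\mapsto-a_q(w,u_0)$ are well-defined linear forms of norm at most $C$ on a subspace of $V^*$. By the Hahn--Banach theorem and $V^{**}=V$, there is $v\in V+{\rm i}V$ with $\|v\|_{1,-\varphi}\le C$ and $a_q(w,v)=-a_q(w,u_0)$ for all such $w$.

Then $u=u_0+v$ is a $q$-solution, and $\beta=v/u_0$ satisfies $\|\beta\|_{L_h^2(\Omega_h)}\le C\|v\|_{-\varphi}\le C/\tau$. Finally, $\|u\|_{H_h^1(\Omega_h)}\le C\tau e^{\sqrt d\,\tau}\le Ce^{d\tau}$.
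\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $p=q_2-q_1$. Since $|p|_{H_h^{-r}(\Omega_h)}\le2M$, the estimate is trivial whenever the maximum in \eqref{stab} is bounded below by a positive constant. In particular we may assume $\mu\le1$.

\emph{Step 1: products of solutions.} Let $q$ satisfy Assumption \ref{ass}, let $w$ solve \eqref{dir}, and let $u$ be a $q$-solution with boundary values $g$. Formula \eqref{green}, first with arbitrary $v$ and then with $v=u$, gives
\begin{equation}\label{apriori}
|\partial_nw|_{-1/2,\partial\Omega}\le C\|f\|_{L_h^2(\Omega_h)},\qquad\int_{\Omega_h}fu=-\int_{\partial\Omega_h}g\,\partial_nw .
\end{equation}
Taking $f=u$ shows that $\|u\|_{L_h^2(\Omega_h)}\le C|g|_{1/2}$.

Now let $u_2$ be the $q_2$-solution with boundary values $g$, and let $w$ solve \eqref{dir} with $q=q_1$ and $f=pu_2$. Then $u_2+w$ is the $q_1$-solution with boundary values $g$. Hence
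\[
\partial_nw=(\Lambda_h[q_1]-\Lambda_h[q_2])g,\qquad\|f\|_{L_h^2(\Omega_h)}\le C|g|_{1/2}.
\]
By \eqref{apriori}, $\delta\le C$, so the case $\delta\ge1$ is trivial. For $\delta<1$ put $s=\min\{1/\mu,|\ln\delta|\}$. The claim is then $|p|_{H_h^{-r}(\Omega_h)}\le Cs^{-2\alpha}$, and we may assume that $s$ is large.

We have $f=0$ in $\mathcal O_h$ and $|\partial_nw|_{-1/2,\Gamma}\le e^{-s}|g|_{1/2}$. Corollary \ref{cor}, applied to a multiple of $w$, gives for every $q_1$-solution $u_1$
\begin{equation}\label{key}
\begin{split}
\Big|\int_{\Omega_h}pu_1u_2\Big|&\le Ce^{-\theta s}\|u_1\|_{H_h^1(\Omega_h)}|g|_{1/2}\\
&\le Ce^{-\theta s}\|u_1\|_{H_h^1(\Omega_h)}\|u_2\|_{H_h^1(\Omega_h)}.
\end{split}
\end{equation}
This extends to complex solutions by taking real and imaginary parts.

\emph{Step 2: low frequencies.} Put $\tau=\theta s/(4d)\le1/\mu$ and let $\pi|\xi|\le\tau$. As $d\ge3$, there are orthonormal vectors $\nu,\nu'$ orthogonal to $\xi$. Set
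\[
\zeta_{1,2}=-{\rm i}\pi\xi\pm\Big(\tau\nu+{\rm i}\sqrt{\tau^2-\pi^2|\xi|^2}\,\nu'\Big).
\]
Then $\zeta_j\cdot\zeta_j=0$ and $|\operatorname{Re}\zeta_j|=\tau$. Lemma \ref{cgo} provides $q_j$-solutions with $u_1u_2=e^{-2\pi{\rm i}\xi\cdot x}(1+\beta_1)(1+\beta_2)$, and \eqref{key} gives
\[
|\mathcal Fp(\xi)|\le Ce^{-\theta s+2d\tau}+2M\int_{\Omega_h}|\beta_1+\beta_2+\beta_1\beta_2|\le C/\tau .
\]

\emph{Step 3: summation.} Let $\Xi=\pi^{-1}\tau^{2/(2r+d)}\le\tau/\pi$. Use Step 2 for $|\xi|\le\Xi$ and Plancherel's formula for the other frequencies:
\[
|p|^2_{H_h^{-r}(\Omega_h)}\le C(1+\Xi)^d\tau^{-2}+4M^2\Xi^{-2r}\le C\tau^{-4\alpha}\le Cs^{-4\alpha}.\qedhere
\]
\end{proof}

\begin{remark}
The reciprocity argument of L\"u and Wang \cite{LW} localizes the inputs here too. Let $\Gamma'\subset\partial\Omega$ be open and non-empty, and define $\delta$ using only those $g$ supported in $\Gamma_h'$. The first inequality in \eqref{key} still holds for such $g$. Fix $u_1$, and let $w'$ solve \eqref{dir} with $q=q_2$ and $f=pu_1$. The identity in \eqref{apriori} turns that inequality into
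\[
|\partial_nw'|_{-1/2,\Gamma'}\le Ce^{-\theta s}\|u_1\|_{H_h^1(\Omega_h)}.
\]
Corollary \ref{cor}, with $\Gamma'$ and $\theta s$ in place of $\Gamma$ and $s$, then gives the last bound in \eqref{key} for all $u_2$, with a smaller $\theta$. Steps 2 and 3 are unchanged. So Theorem \ref{main} holds for these data, with $C$ depending also on $\Gamma'$.
\end{remark}

\end{document}
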